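\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\AA}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\renewcommand{\O}{\mathcal O}
\renewcommand{\k}{\mathsf k}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bul}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
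\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\LSdim}{\underline{\mathrm{Sdim}}}
\DeclareMathOperator{\USdim}{\overline{\mathrm{Sdim}}}

\begin{document}

\title[Serre dimension of residual categories]{Serre dimension of residual categories: Fano varieties, weighted complete intersections and divisors in quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Perry computed the upper and lower Serre dimensions of the residual category of a Fano complete intersection. We express both dimensions, for every smooth Fano variety in characteristic zero, through the minimal model of its section ring. This proves the expected formula for weighted complete intersections, over any field, and gives sharp bounds whose extreme cases are Koszul varieties and hypersurfaces. We also compute the Serre dimensions of refined residual categories of divisors in even-dimensional quadrics.
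\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{KP} A.\,Kuznetsov and A.\,Perry study Serre functors of residual categories. Let $X$ be a smooth Fano variety of dimension $n$ with $\omega_X\cong\O_X(-a)$, where $\O_X(1)$ is ample. Its \emph{residual category} $\RR_X$ is defined by the semi-orthogonal decomposition
$$D^b(\coh X)=\langle \RR_X,\O_X,\O_X(1),\ldots,\O_X(a-1)\rangle.$$
For a hypersurface of degree $d$ in projective space, $\RR_X$ is fractionally Calabi--Yau of dimension $n-2a/d$, see \cite{Ku}. In general this number is replaced by the two Serre dimensions of A.\,Elagin and V.\,Lunts \cite{EL}. For a triangulated category $\TT$ with a Serre functor $S$ and a classical generator $G$ they are
\begin{align*}
\LSdim\TT&=\liminf_{r\to+\infty}\frac{-\max\{i\mid \Hom^i(G,S^rG)\ne0\}}r,\\
\USdim\TT&=\limsup_{r\to+\infty}\frac{-\min\{i\mid \Hom^i(G,S^rG)\ne0\}}r.
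\end{align*}

Let $X\subset\P^N$ be a Fano complete intersection, and let $d_{\min}\ge2$ and $d_{\max}$ be the extreme degrees of its equations. Correcting a conjecture of Katzarkov and Kontsevich, Kuznetsov and Perry prove that
\begin{equation}\label{eq_KP}
\LSdim\RR_X=n-\frac{2a}{d_{\min}},\qquad \USdim\RR_X=n-\frac{2a}{d_{\max}}.
\end{equation}
Their proof uses spherical twists and cuts out $X$ one equation at a time. It needs $X$ to be \emph{smoothly attainable}, that is, the intermediate intersections to be smooth. This can always be arranged in characteristic zero.

We consider three questions left open by this result.
\begin{enumerate}
\item Does \eqref{eq_KP} hold for weighted complete intersections, and without smooth attainability?
\item What replaces \eqref{eq_KP} for a Fano variety that is not a complete intersection?
\item What are the dimensions when $\RR_X$ is refined by removing a spinor bundle?
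\end{enumerate}

(1) The weighted formula is stated as an expectation in \cite[Section 9.5.2]{At}. We prove it over any field.

\begin{theorem}[See Prop.~\ref{prop_wci}]
Formula \eqref{eq_KP} holds for every quasi-smooth Fano weighted complete intersection whose equations have no linear terms.
\end{theorem}

(2) Let $R=\bigoplus_jH^0(X,\O_X(j))$. Resolve $R$ minimally by a free commutative dg algebra over a polynomial ring. To a variable of homological degree $q$ and internal degree $j$ in this resolution we assign the \emph{slope} $j/(q+1)$. Let $s_-(R)$ and $s_+(R)$ be the infimum and the supremum of the slopes of the variables with $q$ odd. A complete intersection has one variable for each equation, of slope $d/2$.

\begin{theorem}[See Prop.~\ref{prop_main} and Cor.~\ref{cor_fano}]
Let $X$ be a smooth Fano variety over a field of characteristic zero, with $\omega_X\cong\O_X(-a)$ and $\RR_X\ne0$. Then
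$$\LSdim\RR_X=n-\frac a{s_-(R)},\qquad \USdim\RR_X=n-\frac a{s_+(R)}.$$
\end{theorem}

There are infinitely many variables unless $R$ is a complete intersection. Nevertheless, their slopes are bounded in terms of the finite Betti table of $X$, and this gives the following.

\begin{theorem}[See Prop.~\ref{prop_bounds}]
Suppose moreover that $R$ is generated in degree one. Then
$$n-a\le\LSdim\RR_X\le\USdim\RR_X\le n-\frac{2a}{n+2-a}.$$
The upper Serre dimension equals $n-a$ if and only if $R$ is Koszul. It equals the right-hand side if and only if $X$ is a hypersurface.
\end{theorem}

(3) Let $X$ be a Fano divisor of odd degree $d\ge3$ in a smooth quadric of even dimension. Then $\RR_X$ contains an exceptional spinor bundle. Its orthogonal $\AA_X$ is the \emph{refined residual category}. For $a=1$, Kuznetsov and Perry relate a power of the Serre functor of $\AA_X$ to a spherical twist and conjecture the values of its Serre dimensions \cite[Sections 5 and 6]{KP}. We find these dimensions for all $a$.

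\begin{theorem}[See Prop.~\ref{prop_refined}]
The two Serre dimensions of $\AA_X$ are $2d-3$ and $n-2a/d$. In particular, for $X\subset\P^N$ of type $(2,N-2)$, with $N\ge5$ odd and the quadric smooth,
$$\LSdim\AA_X=\frac{(N-2)^2-2}{N-2},\qquad \USdim\AA_X=2N-7.$$
\end{theorem}

Our computations are collected in the table below. Whenever the two entries in a row differ, the category has no Serre invariant stability condition.
$$
\begin{array}{|l||c|c|}
\hline
X&\LSdim\RR_X&\USdim\RR_X\\ \hline
\text{weighted complete intersection}&n-2a/d_{\min}&n-2a/d_{\max}\\ \hline
\text{Koszul variety}&n-a&n-a\\ \hline
\text{complete intersection in $G/P\ne\P^N$}&n-a&n-2a/\max(2,d_{\max})\\ \hline
\text{$7\times7$ Pfaffian variety}&n-3a/4&n-2a/3\\ \hline
\end{array}
$$

\medskip
The paper is organized as follows.

Section~\ref{section_prelim} contains the results we quote. The main one is D.\,Orlov's equivalence \cite{Or} between $\RR_X$ and the graded singularity category of $R$. It turns the Serre functor into a shift of gradings.

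In Section~\ref{section_slopes} we show that $s_\pm(R)$ are the extreme asymptotic slopes of $\Tor^R(\k,\k)$. Slopes of Betti numbers were studied by L.\,Avramov and I.\,Peeva \cite{AP}. The idea of bounding them by means of nilpotence in minimal models comes from their work and from that of L.\,Avramov and S.\,Halperin \cite{AH}. We need it for the lower slope as well as for the upper one.

In Section~\ref{section_sing} we identify the spaces $\Hom^\bul(G,S^rG)$ with pieces of $\Tor^R(\k,\k)$. This step is elementary. It gives a formula for every graded Gorenstein isolated singularity, including those that are not Fano.

Section~\ref{section_fano} treats weighted complete intersections and the general bounds. Section~\ref{section_quadrics} treats divisors in quadrics. The last two rows of the table are computed in Section~\ref{section_examples}.

\section{Preliminary material}\label{section_prelim}

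The field $\k$ is arbitrary unless we say otherwise. For a graded vector space $V$, we write $\inf V$ and $\sup V$ for the least and the greatest degree in which $V$ is nonzero.

\subsection{Rates of an autoequivalence}

Let $\TT\ne0$ be an $\Ext$-finite triangulated category with a classical generator $G$, and let $F$ be an autoequivalence. Put
$$e_-(m)=\inf\Hom^\bul(G,F^mG),\qquad e_+(m)=\sup\Hom^\bul(G,F^mG).$$
Two classical generators are obtained from each other by finitely many shifts, cones and summands. Hence a change of $G$ changes $e_\pm$ by bounded functions of $m$. We say that $F$ \emph{has rates} $\lambda_-,\lambda_+$ if $e_\pm(m)/m\to\lambda_\pm$ as $m\to+\infty$.

A stability condition with slicing $\mathcal P$ is \emph{Serre invariant} if $S$ acts on it as an element of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$. Then $S\mathcal P(\phi)=\mathcal P(g(\phi))$ for an increasing function $g$ with $g(\phi+1)=g(\phi)+1$. The second part of the next lemma is the obstruction used in \cite{KP}.

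\begin{lemma}\label{lemma_rates}
Suppose that $F$ has rates $\lambda_\pm$ and that $S=F^\alpha[\nu]$ is a Serre functor, where $\alpha,\nu\in\Z$. Then
$$\{\LSdim\TT,\USdim\TT\}=\{\nu-\alpha\lambda_-,\ \nu-\alpha\lambda_+\}.$$
If these two numbers differ, then $\TT$ has no Serre invariant stability condition.
\end{lemma}
\begin{proof}
The case $\alpha=0$ is clear. For $\alpha>0$ the extreme degrees of $\Hom^\bul(G,S^rG)$ are $e_\pm(\alpha r)-\nu r$. For $\alpha<0$ we use
$$\Hom^i(G,S^rG)^*\cong\Hom^{-i}(G,S^{1-r}G),$$
so the extreme degrees are $-e_\pm(|\alpha|(r-1))-\nu(r-1)$. Dividing by $-r$ and passing to the limit gives the first statement.

Suppose $\mathcal P$ is the slicing of a Serre invariant stability condition. Choose an integer $l$ with $G\in\mathcal P[-l,l]$ and put $\gamma_r=g^r(0)$. Then $S^rG\in\mathcal P[\gamma_r-l,\gamma_r+l]$. If $\Hom(G,S^rG[i])\ne0$, then also $\Hom(S^rG[i],SG)\ne0$. Comparing phases gives
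$$-2l\le\gamma_r+i\le\gamma_1+2l.$$
So the two extreme degrees differ by a bounded amount, and the two limits agree.
\end{proof}

\subsection{Graded rings and minimal models}

Let $R=\bigoplus_{j\ge0}R_j$ be a finitely generated commutative algebra with $R_0=\k$. \textbf{We always assume that $R$ is not a polynomial ring.} Choose a minimal presentation
$$R=P/I,\qquad P=\k[x_1,\ldots,x_e],\qquad \deg x_l=w_l>0,\qquad 0\ne I\subset(x_1,\ldots,x_e)^2.$$
We put
$$\beta_{ij}=\dim\Tor^R_i(\k,\k)_j,\qquad \beta_R(t,u)=\sum\beta_{ij}t^iu^j,\qquad H=\Tor^P(R,\k).$$
The bigraded algebra $H=\bigoplus H_{ij}$ is finite-dimensional, and $\beta_{ij}=0$ for $j<i$.

A \emph{minimal model} of $R$ is a quasi-isomorphism $P[Y]\to R$ of dg $P$-algebras with an internal grading, of the following kind. The set $Y$ consists of variables $y$ of homological degree $|y|\ge1$ and internal degree $\deg y$, finitely many in each homological degree. Odd variables are exterior and even variables are polynomial. The differential $\partial$ takes values in $(x_1,\ldots,x_e,Y)^2$. Minimal models exist, and the variables with $|y|=1$ correspond to minimal generators of $I$. We denote by $\k[Y_{\ge q}]$ the quotient dg algebra of $P[Y]$ by all $x_l$ and all $y$ with $|y|<q$.

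We need two classical facts, both in their graded form (cf.\ \cite{AP}). The first is the product formula \cite[Sections 7.1 and 7.2]{Av}:
\begin{equation}\label{eq_product}
\beta_R(t,u)=\prod_l(1+tu^{w_l})\cdot
\frac{\prod_{|y|\ \mathrm{even}}(1+t^{|y|+1}u^{\deg y})}{\prod_{|y|\ \mathrm{odd}}(1-t^{|y|+1}u^{\deg y})}.
\end{equation}
The second follows from finiteness of the weak category of a homomorphism of finite flat dimension.

\begin{prop}[See {\cite{AH}, \cite[Section 3]{Av2}}]\label{prop_nil}
For $q\ge2$, every homology class of $\k[Y_{\ge q}]$ of positive degree is nilpotent.
\end{prop}

\subsection{Singularity categories}

We say that $R$ is a \emph{Gorenstein cone of type $(n,a)$} if $R$ is Gorenstein of Krull dimension $n+1\ge2$, its canonical module is $R(-a)$, and $\Spec R\setminus\{0\}$ is smooth. In this case
\begin{equation}\label{eq_gor}
\Ext^\bul_R(\k,R(j))_0=0\quad\text{for } j\ne-a.
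\end{equation}
Let $X=[(\Spec R\setminus\{0\})/\mathbb G_m]$. This is a smooth proper stack of dimension $n$ with $\omega_X\cong\O_X(-a)$.

Denote by $\DD(R)$ the Verdier quotient of $D^b(\gr R)$ by the perfect complexes. It is $\Ext$-finite. By graded Auslander--Reiten duality \cite[Section 3]{IT}, its Serre functor is
\begin{equation}\label{eq_serre}
S=(-a)[n].
\end{equation}

\begin{theorem}[See {\cite[Theorem 2.5 and its proof]{Or}}]\label{th_orlov}
If $a>0$, there is an equivalence
$$\DD(R)\cong\RR_X=\langle\O_X,\ldots,\O_X(a-1)\rangle^\perp\subset D^b(\coh X).$$
It sends a module $M$ to the associated sheaf, provided that $M_j=0$ for $j\le0$ and $\Ext_R^\bul(M,R)_j=0$ for $j<0$.
\end{theorem}

This is the functor $\Phi_1$ of \cite{Or}. Its image is described there as the left orthogonal to $\O_X(-a),\ldots,\O_X(-1)$, which equals $\RR_X$ by Serre duality.

\section{Slopes of a graded ring}\label{section_slopes}

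In this section $R$ need not be Gorenstein.

\begin{definition}
The \emph{slope} of $y\in Y$ is $\sigma(y)=\deg y/(|y|+1)$. We put
$$s_-=s_-(R)=\inf_{|y|\ \mathrm{odd}}\sigma(y),\qquad s_+=s_+(R)=\sup_{|y|\ \mathrm{odd}}\sigma(y).$$
\end{definition}

By \eqref{eq_product}, all variables have slope at least $1$, and
\begin{equation}\label{eq_ray}
\beta_{l(|y|+1),\,l\deg y}\ne0\quad\text{for every odd variable $y$ and every $l\ge0$.}
\end{equation}
We write $\preccurlyeq$ for coefficientwise inequality of power series.

\begin{lemma}\label{lemma_table}
Let $\beta_H(t,u)=\sum\dim\Tor^H_p(\k,\k)_{ij}\,t^{p+i}u^j$. Then
\begin{equation}\label{eq_ineq}
\beta_R\preccurlyeq\prod_l(1+tu^{w_l})\cdot\beta_H\preccurlyeq
\frac{\prod_l(1+tu^{w_l})}{1-\sum_{i\ge1,\,j}\dim H_{ij}\,t^{i+1}u^j}.
\end{equation}
Consequently,
$$\min\frac j{i+1}\le s_-\le s_+\le\max\frac j{i+1},$$
where $(i,j)$ runs over the pairs with $i\ge1$ and $H_{ij}\ne0$. In particular, $s_+<\infty$.
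\end{lemma}
\begin{proof}
The inequalities \eqref{eq_ineq} are due to Avramov and Serre; we recall the argument. Let $K$ be the Koszul complex of $R$ on $x_1,\ldots,x_e$. It is an augmented dg algebra with homology $H$, and
$$\k\otimes^L_R\k\cong(\k\otimes_RK)\otimes^L_K\k.$$
The dg $K$-module $\k\otimes_RK$ is filtered by shifted copies of $\k$, counted by $\prod(1+tu^{w_l})$. Filtering the bar construction of $K$ by word length gives a spectral sequence from $\Tor^H(\k,\k)$ to $\Tor^K(\k,\k)$. It converges because each internal degree is finite-dimensional. This proves the first inequality. The bar construction of $H$ gives the second.

Thus any bidegree occurring in $\beta_R$ is a bounded vector plus a sum of vectors $(i+1,j)$ with $i\ge1$ and $H_{ij}\ne0$. Apply this to \eqref{eq_ray} and let $l\to\infty$.
\end{proof}

The even variables do not enter the definition of $s_\pm$, although there may be infinitely many of them. The next lemma shows that each is accompanied by an odd variable of nearly the same slope.

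\begin{lemma}\label{lemma_even}
Let $z\in Y$ have even homological degree $q$. Then there exist $m\ge2$ and $y\in Y$ such that
$$|y|=mq+1,\qquad \deg y=m\deg z.$$
If $z^N$ is a boundary in $\k[Y_{\ge q}]$, one can take $m\le N$. Moreover,
$$\frac q{q+1}\,s_-\le\sigma(z)\le s_+.$$
\end{lemma}
\begin{proof}
The element $z$ is a cycle in $\k[Y_{\ge q}]$ for degree reasons. By Proposition~\ref{prop_nil}, we have $z^N=\partial b$ for some $N$ and $b$. Let $\pi\colon\k[Y_{\ge q}]\to\k[z]$ be the homomorphism of graded algebras that kills all other variables. Since $\pi\partial b\ne0$, some monomial $\mu$ of $b$ has $\pi\partial\mu\ne0$.

By the Leibniz rule, $\pi\partial$ kills powers of $z$. It also kills monomials with at least two factors different from $z$. So $\mu=z^ly$ for a variable $y\ne z$, and $\pi\partial y$ is a nonzero multiple of $z^m$, where $m=N-l$. Minimality gives $m\ge2$, and $y$ has the required degrees.

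The variable $y$ is odd and $\sigma(y)=\deg z/(q+2/m)$. Hence
$$\sigma(z)\le\sigma(y)\le\frac{q+1}q\,\sigma(z).$$
Since $s_-\le\sigma(y)\le s_+$, the last statement follows.
\end{proof}

\begin{prop}\label{prop_strip}
For each $\varepsilon>0$ there is a constant $C$ such that
$$\beta_{ij}\ne0\quad\Longrightarrow\quad(s_--\varepsilon)\,i-C\le j\le s_+\,i+C.$$
The numbers $s_-$ and $s_+$ are the lower and the upper limit of $j/i$ over the pairs with $\beta_{ij}\ne0$, as $i\to\infty$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma_even}, all but finitely many even variables have slope in $[s_--\varepsilon,s_+]$. All odd variables have slope in this interval. The remaining even variables and the $x_l$ contribute a polynomial factor to \eqref{eq_product}. This proves the inequalities. Together with \eqref{eq_ray} they give the second statement.
\end{proof}

\section{Serre dimension of singularity categories}\label{section_sing}

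Let $R$ be a Gorenstein cone of type $(n,a)$ and let $\DD=\DD(R)$. Let $c=e-n-1\ge1$ be the codimension of $I$ and put $b_0=\sum w_l-a$. The minimal $P$-resolution of $R$ ends with $P(-b_0)$ and is self-dual, so
\begin{equation}\label{eq_dual}
\dim H_{ij}=\dim H_{c-i,\,b_0-j}.
\end{equation}

The following lemma is standard.

\begin{lemma}\label{lemma_gen}
For $b\ge b_0$, the object $G_b=\bigoplus_{p=0}^b\k(p)$ is a classical generator of~$\DD$.
\end{lemma}
\begin{proof}
Let $M\in\DD$. Since the singularity is isolated, the module $\bigoplus_j\Hom_\DD(M,M(j))$ has finite length. Hence some homogeneous system of parameters acts on $M$ by zero. So $M$ is a direct summand of its tensor product with the corresponding Koszul complex. That product has cohomology of finite length. Therefore the objects $\k(p)$, $p\in\Z$, generate $\DD$.

The Koszul complex $K$ is perfect, so it is zero in $\DD$. It is an iterated extension of the objects $H_{ij}\otimes\k(-j)[i]$. By \eqref{eq_dual}, we have $0\le j\le b_0$ here, and each of the values $j=0$ and $j=b_0$ occurs exactly once. Thus each of $\k$ and $\k(-b_0)$ lies in the triangulated subcategory generated by the other $\k(-j)$ with $0\le j\le b_0$. Twisting these two relations, we obtain all $\k(p)$ from $G_b$.
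\end{proof}

\begin{lemma}\label{lemma_stable}
For $j>a$ and all $i$ one has
$$\Hom^i_\DD(\k,\k(-j))\cong\bigl(\Tor_i^R(\k,\k)_j\bigr)^*.$$
\end{lemma}
\begin{proof}
Let $L\to\k(-j)$ be the minimal free resolution. Let $L_{\le l}$ be its subcomplex in homological degrees at most $l$, and let $C_l$ be the cone of $L_{\le l}\to\k(-j)$. Every morphism from a perfect complex to $\k(-j)$ factors through some $L_{\le l}$. Two such factorizations agree after increasing $l$. By the calculus of fractions,
$$\Hom^i_\DD(\k,\k(-j))=\varinjlim_l\Hom^i_{D^b(\gr R)}(\k,C_l).$$
The terms of $L$ are sums of modules $R(-p)$ with $p\ge j>a$. By \eqref{eq_gor}, we have $\Hom^\bul_{D^b(\gr R)}(\k,L_{\le l})=0$. So the direct system is constant, with value $\Ext^i_R(\k,\k(-j))_0$. This space is dual to $\Tor_i^R(\k,\k)_j$.
\end{proof}

\begin{prop}\label{prop_main}
The autoequivalence $(-1)$ of $\DD(R)$ has rates $\lambda_-=1/s_+$ and $\lambda_+=1/s_-$. The Serre dimensions of $\DD(R)$ are
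$$
\begin{array}{|c||c|c|}
\hline
&\LSdim&\USdim\\ \hline
a\ge0&n-a/s_-&n-a/s_+\\ \hline
a<0&n-a/s_+&n-a/s_-\\ \hline
\end{array}
$$
\end{prop}
\begin{proof}
Take the generator $G_b$ and let $m>a+b$. By Lemma~\ref{lemma_stable},
$$\Hom^i(G_b,G_b(-m))\ne0\quad\Longleftrightarrow\quad\beta_{ij}\ne0\ \text{ for some } j\in[m-b,m+b].$$
Proposition~\ref{prop_strip} gives
$$\liminf_m\frac{e_-(m)}m\ge\frac1{s_+},\qquad \limsup_m\frac{e_+(m)}m\le\frac1{s_-}.$$

For the opposite inequalities, fix an odd variable $y$. The upper and lower limits do not depend on the generator, so we may assume that $b\ge\deg y$. Then $[m-b,m]$ contains a multiple of $\deg y$. By \eqref{eq_ray},
$$e_-(m)\le\frac m{\sigma(y)},\qquad e_+(m)\ge\frac{m-b}{\sigma(y)}$$
for large $m$. Hence $\limsup e_-(m)/m\le1/\sigma(y)\le\liminf e_+(m)/m$. Since $y$ is arbitrary, the rates exist and are as stated. The table follows from \eqref{eq_serre} and Lemma~\ref{lemma_rates}.
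\end{proof}

\section{Fano varieties and weighted complete intersections}\label{section_fano}

\begin{corollary}\label{cor_fano}
Let $R$ be a Gorenstein cone of type $(n,a)$ with $a>0$. Then
$$\LSdim\RR_X=n-\frac a{s_-(R)},\qquad \USdim\RR_X=n-\frac a{s_+(R)}.$$
In characteristic zero this applies to the section ring of any smooth Fano variety with $\omega_X\cong\O_X(-a)$, $a>0$ and $\RR_X\ne0$.
\end{corollary}
\begin{proof}
The formulas follow from Theorem~\ref{th_orlov} and Proposition~\ref{prop_main}. In characteristic zero, Kodaira vanishing and Serre duality give $H^i(X,\O_X(j))=0$ for $0<i<n$ and all $j$. So the section ring is Cohen--Macaulay, with canonical module $R(-a)$. Its punctured spectrum is a $\mathbb G_m$-bundle over $X$, hence smooth. It is not a polynomial ring since $\RR_X\ne0$.
\end{proof}

Let $f_1,\ldots,f_c\in(x_1,\ldots,x_e)^2$, $c\ge1$, be a homogeneous regular sequence of degrees $d_1,\ldots,d_c$. The complete intersection $X\subset\P(w_1,\ldots,w_e)$ that it defines is \emph{quasi-smooth} if its affine cone is smooth outside the origin. We regard $X$ as a stack. If it misses the points with nontrivial stabilizer, it is an ordinary smooth variety.

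\begin{prop}\label{prop_wci}
Suppose $X$ is quasi-smooth of dimension $n\ge1$, and $a=\sum w_l-\sum d_l>0$. Then
$$\LSdim\RR_X=n-\frac{2a}{d_{\min}},\qquad \USdim\RR_X=n-\frac{2a}{d_{\max}}.$$
If the degrees are not all equal, then $\RR_X$ has no Serre invariant stability condition.
\end{prop}
\begin{proof}
The ring $R=P/(f_1,\ldots,f_c)$ is a Gorenstein cone of type $(n,a)$. The Koszul complex on $f_1,\ldots,f_c$ is its minimal model. So $s_-=d_{\min}/2$ and $s_+=d_{\max}/2$. Apply Corollary~\ref{cor_fano} and Lemma~\ref{lemma_rates}.
\end{proof}

\begin{remark}
No intermediate complete intersection occurs in the proof. In particular, \eqref{eq_KP} holds in $\P^N$ in every characteristic, without smooth attainability. The condition on linear terms is no restriction: an equation with a linear term can be used to eliminate a variable.
\end{remark}

Recall that a ring $R$ generated in degree one is \emph{Koszul} if $\beta_{ij}=0$ for $i\ne j$.

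\begin{prop}\label{prop_bounds}
Let $R$ be a Gorenstein cone of type $(n,a)$ with $a>0$, generated in degree one. Then
$$n-a\le\LSdim\RR_X\le\USdim\RR_X\le n-\frac{2a}{n+2-a}.$$
Moreover:
\begin{enumerate}
\item $\USdim\RR_X=n-a$ if and only if $R$ is Koszul;
\item $\USdim\RR_X=n-2a/(n+2-a)$ if and only if $X\subset\P^{e-1}$ is a hypersurface;
\item if $X$ lies on a quadric, then $\LSdim\RR_X=n-a$. In this case $\RR_X$ has no Serre invariant stability condition unless $R$ is Koszul.
\end{enumerate}
\end{prop}
\begin{proof}
The lower bound holds because all slopes are at least $1$. By Lemma~\ref{lemma_even}, we have $s_+=1$ exactly when all variables, even and odd, have slope $1$. By \eqref{eq_product}, this means that $R$ is Koszul, which proves (1). A quadric in $I$ gives an odd variable of slope $1$. So (3) follows from (1) and Lemma~\ref{lemma_rates}.

Put $\rho=n+1-a$, so that $b_0=c+\rho$. It remains to prove that $s_+\le(\rho+1)/2$, with equality exactly when $c=1$. If $c=1$, the equation has degree $\rho+1$ and equality holds.

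Let $c\ge2$. For $i\ge1$, the condition $H_{ij}\ne0$ implies $j\ge i+1$. By \eqref{eq_dual}, it therefore implies $j\le i+\rho-1$ for $1\le i<c$, and $j=c+\rho$ for $i=c$. Taking $i=1$, we see that $\rho\ge2$ and $j/2\le\rho/2$. For $i\ge2$ we get
$$\frac j{i+1}\le\frac{i+\rho}{i+1}\le\frac{\rho+2}3<\frac{\rho+1}2.$$
Lemma~\ref{lemma_table} gives $s_+<(\rho+1)/2$.
\end{proof}

\section{Divisors in even-dimensional quadrics}\label{section_quadrics}

In this section $\k$ is algebraically closed of characteristic different from $2$. Let $n$ and $d$ be odd, with $3\le d\le n$. Let $Q\subset\P^{n+2}$ be a smooth quadric with coordinate ring $B$. Let $X\subset Q$ be a smooth divisor given by $f\in B_d$. Then $R=B/(f)$ is a Gorenstein cone of type $(n,a)$, where $a=n+1-d$ is odd and positive. Its slopes are $s_-=1$ and $s_+=d/2$.

The equation of $Q$ has a spinor matrix factorization $(\varphi_+,\varphi_-)$ by $r\times r$ matrices of linear forms. Put
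$$M_\pm=\coker\bigl(\varphi_\pm\colon B(-2)^r\to B(-1)^r\bigr).$$
The associated sheaves are the spinor bundles $\mathcal S_\pm\subset\O_Q^r$. The category $\DD(B)$ is generated by $M_+$ and $M_-$, which are exceptional and completely orthogonal, see \cite{BEH,Ka}. The matrix factorization gives
\begin{equation}\label{eq_spinor}
M_\pm(1)\cong M_\mp[1].
\end{equation}

Let $\Psi=R\otimes^L_B-\colon\DD(B)\to\DD(R)$. Its right adjoint $\Psi_*$ is restriction of scalars. Put $E_\pm=\Psi M_\pm=M_\pm/fM_\pm$. These are maximal Cohen--Macaulay $R$-modules generated in degree $1$, and their duals are generated in degree $0$. So the equivalence of Theorem~\ref{th_orlov} sends $E_\pm$ to $\mathcal S_\pm|_X$.

\begin{lemma}\label{lemma_spinors}
The objects $E_\pm$ are exceptional, and
$$\Hom^\bul(E_\pm,E_\mp)=\k[1-d],\qquad S(E_\pm)\cong E_\mp[d-1].$$
For $F\in\DD(R)$ there is a distinguished triangle
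\begin{equation}\label{eq_triangle}
\bigoplus_{\pm}\Hom^\bul(E_\pm,F)\otimes E_\pm\to F\xrightarrow{\ \eta\ }F(-d)[2],
\end{equation}
in which $\eta$ is natural in $F$.
\end{lemma}
\begin{proof}
There is a triangle $M_\pm(-d)\to M_\pm\to\Psi_*E_\pm$. Since $d$ is odd, $M_\pm(-d)\cong M_\mp[-d]$. By adjunction this gives all the $\Hom$ spaces between $E_+$ and $E_-$. Since $a$ is odd, \eqref{eq_serre} and \eqref{eq_spinor} give $S(E_\pm)\cong E_\mp[n-a]=E_\mp[d-1]$.

The complex of $R$-bimodules $R\otimes_B^LR$ has homology $R$ in degree $0$ and $R(-d)$ in degree~$1$. Tensoring its truncation triangle with $F$, we obtain a functorial triangle
$$\Psi\Psi_*F\to F\to F(-d)[2].$$
Finally, $\Psi_*F\cong\bigoplus_\pm\Hom^\bul(M_\pm,\Psi_*F)\otimes M_\pm$, by the description of $\DD(B)$. Adjunction gives \eqref{eq_triangle}.
\end{proof}

The \emph{refined residual category} is defined by
$$D^b(\coh X)=\langle\AA_X,\mathcal S_+|_X,\O_X,\ldots,\O_X(a-1)\rangle.$$
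We identify it with $E_+^\perp\subset\DD(R)$. It is preserved by even twists, since $E_+(2)\cong E_+[2]$.

\begin{lemma}\label{lemma_serreA}
The Serre functor of $\AA_X$ is $(d-a)[n-2]$.
\end{lemma}
\begin{proof}
Let $F,F'\in\AA_X$ and put $F''=F(d-a)[n-2]$. Since $d-a$ is even, $F''\in\AA_X$. So the first term of the triangle \eqref{eq_triangle} for $F''$ is a sum of shifts of $E_-$. By Lemma~\ref{lemma_spinors} and Serre duality, $\Hom^\bul(F',E_-)$ is dual to a shift of $\Hom^\bul(E_+,F')=0$. Hence $\eta$ induces a natural isomorphism
$$\Hom(F',F'')\cong\Hom(F',F(-a)[n]).$$
By \eqref{eq_serre}, the right-hand side is $\Hom(F,F')^*$.
\end{proof}

\begin{prop}\label{prop_refined}
One has
$$\LSdim\AA_X=\min\Bigl(2d-3,\ n-\frac{2a}d\Bigr),\qquad \USdim\AA_X=\max\Bigl(2d-3,\ n-\frac{2a}d\Bigr).$$
\end{prop}
\begin{proof}
We show that the autoequivalence $(-2)$ of $\AA_X$ has rates $4/d$ and $2$.

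Let $C$ be the cone of a nonzero morphism $E_+[1-d]\to E_-$. Then $C\in\AA_X$. We have $C\ne0$, because $\Hom^\bul(E_-,E_+[1-d])$ lies in degree $2d-2\ne0$. The morphism is unique up to a scalar, so $C(2)\cong C[2]$.

Choose a classical generator $G'$ of $\AA_X$ that has $C$ as a summand. Then $G=G'\oplus E_+$ generates $\DD(R)$. Put
$$V_m=\Hom^\bul(G,G(-2m)),\qquad V'_m=\Hom^\bul(G',G'(-2m)).$$
By Proposition~\ref{prop_main},
$$\inf V_m=\frac{4m}d+o(m),\qquad \sup V_m=2m+o(m).$$
The space $V_m$ is the direct sum of $V'_m$ and three spaces with $E_+$ in at least one argument. Since $E_+(2)\cong E_+[2]$, these three lie in degrees $2m+O(1)$. As $4/d<2$, we get $\inf V'_m=\inf V_m$ for large $m$. Also $\Hom^{2m}(C,C(-2m))\ne0$, so $2m\le\sup V'_m\le\sup V_m$. This gives the rates.

By Lemma~\ref{lemma_serreA}, we may apply Lemma~\ref{lemma_rates} with $F=(-2)$, $\alpha=(a-d)/2$ and $\nu=n-2$. The two dimensions are
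$$n-2-(a-d)=2d-3\qquad\text{and}\qquad n-2-\frac{2(a-d)}d=n-\frac{2a}d.\qedhere$$
\end{proof}

For $a=1$ we have $d=n$, and the dimensions are $(n^2-2)/n$ and $2n-3$. These are the values stated in the Introduction, with $N=n+2$. For $n\ge5$ the upper one exceeds $\dim X$.

\section{Further examples}\label{section_examples}

Here $\k$ is algebraically closed of characteristic zero.

\begin{example}
Let $M=G/P\not\cong\P^N$ be a rational homogeneous variety of Picard rank one, in its minimal embedding. Its coordinate ring is Gorenstein and Koszul \cite{IM}. Let $X\subset M$ be a smooth Fano complete intersection of degrees $d_1,\ldots,d_k\ge1$, with coordinate ring $R$.

Passing to the quotient by a regular linear form divides the series $\beta(t,u)$ by $1+tu$. For a regular form of degree $d\ge2$ it divides the series by $1-t^2u^d$, see \cite[Prop. 3.3.5]{Av}. Therefore
$$\beta_R(t,u)=\frac{p(tu)}{\prod_{d_l\ge2}(1-t^2u^{d_l})},$$
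where $p(tu)$ is the series of a Koszul ring that is not a polynomial ring. All coefficients of $p$ are positive. By Proposition~\ref{prop_strip}, we get $s_-=1$ and $s_+=\max(1,d_{\max}/2)$. Hence
$$\LSdim\RR_X=n-a,\qquad \USdim\RR_X=n-\frac{2a}{\max(2,d_{\max})}.$$
For instance, both dimensions equal $1$ for the quintic del Pezzo threefold. This agrees with the description of its residual category by the Kronecker quiver with three arrows.
\end{example}

\begin{example}
Let $7\le N\le9$. Let $X\subset\P^N$ be defined by the $6\times6$ Pfaffians of a general skew-symmetric $7\times7$ matrix of linear forms. It is smooth, since matrices of rank at most $2$ have codimension $10$. The Buchsbaum--Eisenbud resolution \cite{BE}
$$0\to P(-7)\to P(-4)^7\to P(-3)^7\to P\to R\to0$$
shows that $n=N-3$ and $a=N-6$. We claim that $s_-=4/3$ and $s_+=3/2$.

Put $V=H_{1,3}\oplus H_{2,4}$. Then $H=\k\oplus V\oplus H_{3,7}$. Multiplication on $V$ is a nondegenerate pairing with values in the line $H_{3,7}$, see \cite{BE}. Give $V$ degree one. Then $H$ is the quadratic dual of an algebra with $14$ generators and one nondegenerate quadratic relation. Such algebras are Koszul \cite{PP}, so $\Tor^H_p(\k,\k)\subset V^{\otimes p}$. Hence every bidegree in $\beta_H$ is a sum of vectors $(2,3)$ and $(3,4)$. The first inequality in \eqref{eq_ineq}, together with \eqref{eq_ray}, gives
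$$\frac43\le s_-\le s_+\le\frac32.$$

The cubic equations give odd variables of slope $3/2$. Next, $H$ is the homology of $\k[Y_{\ge1}]$. Products of two variables of homological degree $1$ have internal degree $6$. Since $H_{2,4}\ne0$, there is a variable $z$ with $|z|=2$ and $\deg z=4$. It is a cycle, and $z^2$ is a boundary because $H$ vanishes in homological degree $4$. Lemma~\ref{lemma_even} gives a variable with $|y|=5$ and $\deg y=8$. Its slope is $4/3$, which proves the claim. Thus
$$\LSdim\RR_X=n-\frac{3a}4,\qquad \USdim\RR_X=n-\frac{2a}3.$$
All equations of $X$ have the same degree, and yet $\RR_X$ has no Serre invariant stability condition.
\end{example}

\begin{remark}
In all these examples $s_-$ and $s_+$ are slopes of individual variables. We do not know whether this holds for every smooth Fano variety. It would imply that the Serre dimensions of $\RR_X$ are always rational.
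\end{remark}

\end{document}
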